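\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title{Fano varieties with dense birational classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge 17$ we construct a one-parameter family of
$\Q$-factorial terminal Fano varieties of Picard number one in which every
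birational class is a countable dense subset of the base. Two fibres over
algebraic points are birational exactly when two associated elliptic curves
are related by an isogeny of odd degree. So birational types of Fano varieties
have no moduli space, even after special members are discarded.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with a question that underlies the study of birational
rigidity in families: do the birational types of Fano varieties depend on
algebraic moduli?

Varieties are complex unless another field is named, and all fields have
characteristic $0$. By a {\it Fano variety} we mean a Mori fibre space over a
point, that is, a projective $\Q$-factorial terminal variety of Picard number
one with ample anticanonical class. Varieties $X$ and $X'$ are {\it stably
birational} if $X\times\PP^m$ and $X'\times\PP^{m'}$ are birational for some
$m$ and $m'$.

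\begin{definition}
Let ${\mc X}\to T$ be a family of varieties. The birational class of a point
$t\in T(\C)$ is the set of all $s\in T(\C)$ such that $X_s$ is birational to
$X_t$.
\end{definition}

If the fibres are birationally rigid Fano varieties, then birational classes
are isomorphism classes. Corti \cite{Co} conjectured that rigidity is an open
condition. Cheltsov and Grinenko \cite{CG} disproved this with nodal complete
intersections of a quadric and a cubic in $\PP^5$. A general member of their
family is birational to exactly one other member, and rigid varieties appear
where the two become isomorphic. Zhuang \cite{Zh} later showed that
superrigidity need not be locally closed.

In the example of \cite{CG}, birational equivalence is still an algebraic
relation between general members, since it is given by an involution of the
moduli. This leaves room for a weaker and more basic hope: that in any family
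of Fano varieties the birational classes of very general points are the fibres
of a rational map. Hassett, Pirutka and Tschinkel \cite{HPT} showed that one
special class, formed by the rational fibres, can be a dense proper subset of
the base. That says nothing about the class of a very general point. The
results of Shinder \cite{Sh} and Voisin \cite{Vo} go in the direction of this
hope, as they distinguish very general members of classical families up to
stable birational equivalence.

We show that the hope fails. In our family the involution of \cite{CG} is
replaced by all Hecke correspondences of odd degree on a modular curve. We have
not found in the literature an earlier family of Fano varieties with this
behaviour.

The birational maps come from torsors over Ch\^atelet surfaces. The principle
that such torsors are rational as soon as they have a point is due to
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}; see also
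\cite{BCSS}. We combine it with the observation that an isogeny of odd degree
and its dual give maps between two such torsors in both directions. To
distinguish fibres we use the specialization theory of Nicaise--Shinder
\cite{NS} and Kontsevich--Tschinkel \cite{KT}. A degeneration with two
components is used for a different purpose in \cite{RR}. Brauer classes on
products of non-isogenous curves appear in Gabber's appendix to \cite{CT}.

\section{Main result.}
\label{main_sec}

Put $T=\A^1\setminus\{0,1\}$. For $\lambda\in T$ let
$$
f_\lambda(x_0,x_1)=x_0x_1(x_1-x_0)(x_1-\lambda x_0),\qquad
p_\lambda(\tau)=f_\lambda(1,\tau),
$$
and let $E_\lambda$ be the elliptic curve $Y^2=p_\lambda(\tau)$. We write
$\lambda\approx\mu$ if there is an isogeny $E_\lambda\to E_\mu$ of odd degree.
This is an equivalence relation.

Choose forms $h,v_1,v_2\in\Q[b_0,b_1,b_2]$ of degrees $3$, $4$ and $10$ that
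satisfy the following conditions:
\begin{itemize}
\item[${\mc G}_1$:] the three plane curves they define are smooth;
\item[${\mc G}_2$:] the curves $\{v_1=0\}$ and $\{v_2=0\}$ meet the cubic
$B=\{h=0\}$ transversally, and in disjoint sets of points.
\end{itemize}
General forms have these properties by Bertini's theorem. Fix a transcendental
number $\eps\in\C$ and put
\begin{equation}
\label{u_eq}
u=h^2v_1+\eps^2v_2.
\end{equation}
The curve $\{u=0\}$ is smooth, because it is the generic member of a pencil
over $\Q$ that contains a smooth curve.

Let $n\ge17$ and $N=n-4$. Consider the weighted projective space
$\PP(2,2,2,5,5,10,1^N)$ with coordinates
$b_0,b_1,b_2,x_0,x_1,y,r_1,\ldots,r_N$, and in it the hypersurface $X_\lambda$
of degree $20$ given by
\begin{equation}
\label{X_eq}
y^2=u(b_0,b_1,b_2)+f_\lambda(x_0,x_1).
\end{equation}
These hypersurfaces form a flat family of $n$-folds over $T$.

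\begin{theorem}
\label{main_th}
{\rm(i)} Every $X_\lambda$ is a Fano variety, and $\Cl(X_\lambda)=\Z$.

\noindent{\rm(ii)} If $\lambda\approx\mu$, then $X_\lambda$ and $X_\mu$ are
birational.

\noindent{\rm(iii)} Suppose that $\eps$ is transcendental over
$\Q(\lambda,\mu)$, as happens when $\lambda$ and $\mu$ are algebraic. If
$X_\lambda$ and $X_\mu$ are stably birational, then $\lambda\approx\mu$.

\noindent{\rm(iv)} The birational class of every $\lambda\in T(\C)$ is
countable, and is dense in $T(\C)$ in the Euclidean topology. The fibres over
this class fall into infinitely many isomorphism classes.
\end{theorem}

\begin{corollary}
\label{main_cor}
Let $U\subset T$ be any non-empty Zariski open set. Then the fibres over $U$
have uncountably many birational types, but every continuous map from $U(\C)$
to a Hausdorff space that is constant on birational classes is constant.
Moreover, birational equivalence is not a constructible relation on $U$.
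\end{corollary}

This follows from part (iv): the classes are countable and dense, while a
countable constructible subset of a complex curve is finite.

Thus a Fano variety can have, inside its own family, a set of birational models
that is infinite and yet contains no continuous family. Here this happens for
every member of the family.

Part (i) is proved in section \ref{sing_sec} and part (ii) in section
\ref{maps_sec}. Section \ref{isog_sec} recovers an isogeny from a stable
birational equivalence of Ch\^atelet surfaces. Parts (iii) and (iv) are proved
in section \ref{fin_sec}, and section \ref{rem_sec} discusses what remains
open.

\section{Geometry of the fibres.}
\label{sing_sec}

Let $V_\lambda\subset\A^6$ be the affine hypersurface (\ref{X_eq}) in the
coordinates $b_i,x_j,y$. Its only singular point is the origin. The affine cone
over $X_\lambda$ is $V_\lambda\times\A^N$, and each chart $\{r_i\ne0\}$ of
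$X_\lambda$ is isomorphic to $V_\lambda\times\A^{N-1}$.

\begin{proof}[Proof of part {\rm(i)} of theorem \ref{main_th}]
Let $H\subset V_\lambda$ be cut out by a general linear form in $b_0,b_1,b_2$.
It is a weighted homogeneous hypersurface of degree $20$ with an isolated
singularity, and the sum of its weights is $24>20$. Hence $H$ is rational and
Gorenstein, so canonical \cite{Fl}. By inversion of adjunction
\cite[Theorem 5.50]{KM}, the pair $(V_\lambda,H)$ is purely log terminal. Its
discrepancies along exceptional divisors are integers, so they are
non-negative. A divisor over the origin occurs in the pull-back of $H$ with
positive multiplicity, so it has positive discrepancy over $V_\lambda$. Thus
$V_\lambda$ is terminal, and so are the charts $\{r_i\ne0\}$.

Over a point of $X_\lambda$ with $r_1=\ldots=r_N=0$ the cone is smooth. There
$X_\lambda$ is the quotient of a smooth germ by a cyclic group whose order
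divides $10$. Every non-trivial element of this group acts non-trivially on
each of $r_1,\ldots,r_N$, so its age is at least $N/10>1$. The point is
terminal by the Reid--Tai criterion \cite[\S4]{Re}.

The local ring of $V_\lambda$ at the origin is an isolated hypersurface
singularity of dimension $5$. It is therefore factorial
\cite[XI, Corollaire 3.14]{SGA}, and so is the graded ring
$\C[V_\lambda][r_1,\ldots,r_N]$. The group $\C^*$ acts freely on the cone
outside a subset of codimension at least $2$. Hence $\Cl(X_\lambda)$ is freely
generated by ${\mc O}(1)$. Finally, adjunction gives
$-K_{X_\lambda}={\mc O}(N+6)$.
\end{proof}

For a field $K$ containing $\lambda$ and an element $a\in K^*$, denote by
$S_\lambda(a)$ the Ch\^atelet surface over $K$ with affine equation
$$
Y^2-aZ^2=p_\lambda(\tau).
$$
It is $K$-rational when $a$ is a square.

\begin{lemma}
\label{field_lem}
Let $K=\C(\beta_1,\beta_2)$ and $a=u(1,\beta_1,\beta_2)$. Then $\C(X_\lambda)$
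is a purely transcendental extension of $K(S_\lambda(a))$ of transcendence
degree $N$.
\end{lemma}

\begin{proof}
On $V_\lambda$ write $b=\rho\cdot(1,\beta_1,\beta_2)$ and
$x=\sigma\cdot(1,\tau)$. The equation becomes
$y^2=a\rho^{10}+\sigma^4p_\lambda(\tau)$. Put $Y=y/\sigma^2$ and
$Z=\rho^5/\sigma^2$. The monomials $Z$ and $\sigma/\rho^2$ generate the same
group as $\rho$ and $\sigma$. So
$\C(V_\lambda)=K(S_\lambda(a))(\sigma/\rho^2)$, and $X_\lambda$ is birational
to $V_\lambda\times\A^{N-1}$.
\end{proof}

\section{Birational maps from isogenies.}
\label{maps_sec}

Let $M\supset\C$ be a field and $a\in M$ a non-square. We regard
$M'=M(\sqrt a)$ as an affine plane over $M$, equipped with its multiplication,
norm $\Nm$ and trace $\Tr$. Take $c_0,\ldots,c_3\in M^*$ and pairwise
non-proportional linear forms $\ell_0,\ldots,\ell_3$ in $x=(x_0,x_1)$. Define
an $M$-variety $F$ with coordinates $x$ and $z_0,\ldots,z_3\in M'$ by
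\begin{equation}
\label{F_eq}
\Nm(z_i)=c_i\ell_i(x)\ne0,\qquad i=0,\ldots,3.
\end{equation}
It is a torsor under a four-dimensional torus over an open subset of $\A^2$. So
it is geometrically integral of dimension $6$.

The next lemma is essentially contained in \cite{CSS}. We give a direct proof.

\begin{lemma}
\label{rat_lem}
If $F$ has an $M$-point, then $F$ is $M$-rational.
\end{lemma}

\begin{proof}
Let $\bar F$ be defined by the equalities in (\ref{F_eq}) alone. All fibres of
$\bar F\to\A^2$ have dimension $4$, so $\dim(\bar F\setminus F)\le5$. It
suffices to find an open subset of $\bar F$ that is isomorphic to a non-empty
open subset of $\A^6$.

Let $(x^0,z^0)$ be an $M$-point of $F$. After dividing $z_i$ by $z_i^0$, the
equations read $\Nm(z_i)=\ell_i(x)/\ell_i(x^0)$. Let $(\alpha_i)$ and
$(\alpha'_i)$ be a basis of the linear relations among the four forms on the
right. Eliminating $x$, we present $\bar F$ as
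\begin{equation}
\label{quad_eq}
\sum_{i=0}^3\alpha_i\Nm(z_i)=\sum_{i=0}^3\alpha'_i\Nm(z_i)=0.
\end{equation}
Evaluation at $x^0$ gives $\sum\alpha_i=\sum\alpha'_i=0$. Since $\ell_0$ and
$\ell_1$ are independent, we also have
$\alpha_2\alpha'_3-\alpha_3\alpha'_2\ne0$.

On the open set where $z_0$ and $z_1-z_0$ are invertible, we can write uniquely
$$
z_i=z_0(1+\zeta w_i),\qquad w_0=0,\quad w_1=1,
$$
with $\zeta$ invertible. Put
$$
A=\sum\alpha_iw_i,\quad A'=\sum\alpha'_iw_i,\quad
P=\sum\alpha_i\Nm(w_i),\quad P'=\sum\alpha'_i\Nm(w_i).
$$
The first equation in (\ref{quad_eq}) becomes $\Tr(\zeta A)+\Nm(\zeta)P=0$, and
the second is similar. The substitution $\eta=\zeta/\Nm(\zeta)$ is an
involution on invertible elements, and it turns the equations into
$$
\Tr(\eta A)=-P,\qquad \Tr(\eta A')=-P'.
$$
This is a linear system for the two coordinates of $\eta$. Its determinant
$\delta(w_2,w_3)$ vanishes at an $M$-point only if $A$ and $A'$ are linearly
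dependent over $M$. The map $(w_2,w_3)\mapsto(A,A')$ is an affine linear
isomorphism, so $\delta$ is not identically zero.

Hence the part of our open set where $\delta\ne0$ is isomorphic to
$$
\{(z_0,w_2,w_3):\ \Nm(z_0)\ne0,\ \delta\ne0,\ \Nm(\eta(w_2,w_3))\ne0\}
\subset\A^6.
$$
This set is not empty. Indeed, at an $M$-point with $\delta P\ne0$ we have
$\eta\ne0$, and then $\Nm(\eta)\ne0$ because $M'$ is a field.
\end{proof}

\begin{lemma}
\label{lattes_lem}
Suppose that $\lambda\approx\mu$. Then there are factorizations
$f_\lambda=\ell_0\ell_1\ell_2\ell_3$ and $f_\mu=\ell'_0\ell'_1\ell'_2\ell'_3$
into linear forms, pairs of binary forms $g$ and $g'$, and non-zero binary
forms $m_i$ and $m'_i$, such that
$$
\ell'_i\circ g=\ell_im_i^2,\qquad \ell_i\circ g'=\ell'_i(m'_i)^2,\qquad
i=0,\ldots,3.
$$
\end{lemma}

\begin{proof}
Let $\varphi:E_\lambda\to E_\mu$ be an isogeny of odd degree $d$. The zeros of
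$f_\lambda$ on $\PP^1=E_\lambda/\{\pm1\}$ are the images of the $2$-torsion
points $Q_0,\ldots,Q_3$. The points $Q'_i=\varphi(Q_i)$ are the four
$2$-torsion points of $E_\mu$. Number the linear factors accordingly.

The isogeny induces a map $\PP^1\to\PP^1$, given by a pair $g$ of coprime forms
of degree $d$. The divisor $\varphi^*(Q'_i)$ is reduced and invariant under
$-1$, and its only $2$-torsion point is $Q_i$. So $\ell'_i\circ g$ has a simple
zero at the zero of $\ell_i$, and all its other zeros are double. This gives
the first identity. The dual isogeny also has degree $d$ and sends $Q'_i$ to
$dQ_i=Q_i$. It gives the second identity with the same numbering.
\end{proof}

\begin{proposition}
\label{stable_prop}
Let $K\supset\C$ be a field and $a\in K$ a non-square. If $\lambda\approx\mu$,
then $S_\lambda(a)\times\A^{13}$ and $S_\mu(a)\times\A^{13}$ are birational
over $K$.
\end{proposition}

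\begin{proof}
Let $L=K(c_1,c_2,c_3)$ with independent variables $c_i$, and put
$c_0=(c_1c_2c_3)^{-1}$. Let $F$ and $F'$ be the $L$-varieties (\ref{F_eq})
formed with these $c_i$ and with the linear forms $\ell_i$ and $\ell'_i$ of
lemma \ref{lattes_lem}, respectively.

The formula
$$
(x,z_0,\ldots,z_3)\mapsto\bigl(g(x),m_0(x)z_0,\ldots,m_3(x)z_3\bigr)
$$
defines a point of $F'$ over $L(F)$. In the same way, $g'$ and the $m'_i$
define a point of $F$ over $L(F')$. The element $a$ is a non-square in both
fields, because $F$ and $F'$ are geometrically integral. Apply lemma
\ref{rat_lem} to the generic fibres of the two projections of $F\times_LF'$.
We find that $L(F\times_LF')$ is purely transcendental of transcendence degree
$6$ over each of $L(F)$ and $L(F')$.

It remains to describe $L(F)$ as an extension of $K$. We have
$c_i=\Nm(z_i)/\ell_i(x)$, so this field is generated by $x$ and the coordinates
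of the $z_i$, subject to the single relation
$\Nm(z_0z_1z_2z_3)=f_\lambda(x)$. Put
$$
\tau=x_1/x_0,\qquad Y+Z\sqrt a=z_0z_1z_2z_3/x_0^2.
$$
Then $L(F)$ is obtained from $K(S_\lambda(a))$ by adjoining seven independent
variables, namely $x_0$ and the coordinates of $z_1,z_2,z_3$. The same holds
for $L(F')$ and $S_\mu(a)$.
\end{proof}

The element $a$ of lemma \ref{field_lem} is not a square, and $N\ge13$. So that
lemma and proposition \ref{stable_prop} prove part (ii) of theorem
\ref{main_th}.

\section{Isogenies from birational maps.}
\label{isog_sec}

In this section $k$ is an algebraically closed field and
$\lambda,\mu\in k\setminus\{0,1\}$. Let $e_1,e_2,e_3$ and $e'_1,e'_2,e'_3$ be
the roots of $p_\lambda$ and $p_\mu$. Cohomology is \'etale cohomology with
coefficients in $\Z/2$, and $(a_1,\ldots,a_m)$ denotes the cup product of
Kummer classes. Note that $-1$ is a square in every field containing $k$.

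We need the standard description of the Brauer group of a Ch\^atelet surface
(see \cite{CSS} or \cite[\S7.1]{Sk}).

\begin{lemma}
\label{br_lem}
Let $K\supset k$ be a field and $a\in K$ a non-square. Then the quotient of the
unramified Brauer group $\Br_{\rm nr}(K(S_\lambda(a))/K)$ by $\Br(K)$ is
$(\Z/2)^2$. Its three non-zero elements are the classes of $(a,\tau-e_i)$. In
particular, $S_\lambda(a)$ is not stably $K$-rational.
\end{lemma}

The surface has the smooth $K$-point $Y=Z=\tau=0$, so $\Br(K)$ injects into the
Brauer group of its function field.

\begin{proposition}
\label{torelli_prop}
Let $K$ be the function field of a smooth curve $C$ over $k$, and let
$a,a'\in K^*$. Suppose that $a$ has a simple zero $o\in C$. If $S_\lambda(a)$
and $S_\mu(a')$ are stably birational over $K$, then $\lambda\approx\mu$.
\end{proposition}

\begin{proof}
Over $K(\sqrt{a'})$ the surface $S_\mu(a')$ is rational. By lemma \ref{br_lem},
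$a$ is a square in this field. As $a$ is not a square in $K$, we may assume
that $a'=a$.

Let $\Omega\supset K$ be a field that is purely transcendental over both
$K(S_\lambda(a))$ and $K(S_\mu(a))$. Denote by $\tau,\tau'\in\Omega$ the
$\tau$-coordinates of the two surfaces. The unramified Brauer group does not
change under purely transcendental extensions. So, after renumbering the roots,
lemma \ref{br_lem} gives
\begin{equation}
\label{match_eq}
(a,\tau'-e'_i)=(a,\tau-e_i)+\gamma_i\quad\text{in }H^2(\Omega),
\end{equation}
with $\gamma_i\in H^2(K)$ for $i=1,2,3$.

Take a new copy of $E_\mu$ and denote its $\tau$-coordinate by $\xi$. We work
in $\Omega(E_\mu)$, where $p_\mu(\xi)$ is a square. The Steinberg relation
gives $(s,t)=(st,s-t)$ for distinct non-zero $s,t$. Therefore
$$
\sum_{i=1}^3(\tau'-e'_i,\xi-e'_i)
=\bigl(p_\mu(\tau')p_\mu(\xi),\tau'-\xi\bigr)
=\bigl(p_\mu(\tau'),\tau'-\xi\bigr).
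$$
The equation of $S_\mu(a)$ shows that $(a,p_\mu(\tau'))=0$. Multiplying by
$(a)$ and using (\ref{match_eq}), we obtain
\begin{equation}
\label{h3_eq}
\sum_{i=1}^3(a,\tau-e_i,\xi-e'_i)+\sum_{i=1}^3\gamma_i\cup(\xi-e'_i)=0.
\end{equation}
Cohomology injects under purely transcendental extensions, so (\ref{h3_eq})
holds already in $H^3(K(S_\lambda(a)\times E_\mu))$.

We may specialize this identity along any smooth divisor where its entries are
units: take the cup product with a uniformizer, and then the residue. The curve
$\{Z=0\}\subset S_\lambda(a)$ is $E_\lambda$. Specializing to it shows that
(\ref{h3_eq}) holds in $H^3(K(E_\lambda\times E_\mu))$. Now specialize further
to a $k$-point of $E_\lambda$ that is not $2$-torsion. The first sum vanishes
there, since elements of $k^*$ are squares. So the second sum is zero in
$H^3(K(E_\mu))$. Hence the first sum is zero in the cohomology of
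$$
K(E_\lambda\times E_\mu)=k(C\times E_\lambda\times E_\mu).
$$
Its residue along $\{o\}\times E_\lambda\times E_\mu$ gives
\begin{equation}
\label{h2_eq}
\sum_{i=1}^3(\tau-e_i,\xi-e'_i)=0\quad\text{in }H^2(k(E_\lambda\times E_\mu)).
\end{equation}

The classes $\chi_i=(\tau-e_i)$ are the three non-zero elements of
$H^1(E_\lambda)$, and the classes $\chi'_i=(\xi-e'_i)$ are those of
$H^1(E_\mu)$. The tensor
$$
\theta=\sum_{i=1}^3\chi_i\otimes\chi'_i
=\chi_1\otimes\chi'_2+\chi_2\otimes\chi'_1\in H^2(E_\lambda\times E_\mu)
$$
has rank $2$. The Brauer group of a smooth variety injects into that of its
function field. So (\ref{h2_eq}) and the Kummer sequence show that $\theta$ is
the class of a line bundle.

Up to pull-backs from the factors, every line bundle on $E_\lambda\times E_\mu$
is $(\varphi\times{\rm id})^*{\mc P}$, where $\varphi:E_\lambda\to E_\mu$ is a
homomorphism and ${\mc P}$ is the Poincar\'e bundle. The component of its class
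in $H^1(E_\lambda)\otimes H^1(E_\mu)$ has the same rank as
$\varphi^*:H^1(E_\mu)\to H^1(E_\lambda)$. In our case $\varphi^*$ is thus
bijective with coefficients $\Z/2$, which means that $\deg\varphi$ is odd.
\end{proof}

\section{Finishing the proof.}
\label{fin_sec}

We use the following case of the specialization theorem of \cite{NS} and
\cite{KT}; see also \cite[\S2]{NO}. Write $[W]$ for the stable birational type
of a variety $W$.

\begin{theorem}
\label{vol_th}
Let $k$ be an algebraically closed field. Let ${\mc W}$ be a regular scheme,
flat and projective over $k[[\eps]]$, with geometrically integral generic
fibre. Suppose that the special fibre is a reduced simple normal crossing
divisor $W_1\cup W_2$, where $W_1$, $W_2$ and $W_1\cap W_2$ are smooth and
irreducible. Then the element
$$
[W_1]+[W_2]-[W_1\cap W_2]
$$
of the free abelian group on stable birational types of $k$-varieties depends
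only on the stable birational type of the generic fibre over the algebraic
closure of $k((\eps))$.
\end{theorem}

\begin{proof}[Proof of part {\rm(iii)} of theorem \ref{main_th}]
Let $k\subset\C$ be the algebraic closure of $\Q(\lambda,\mu)$. By assumption
we may treat $\eps$ as a variable over $k$. Stable birational equivalence is
unaffected by extensions of algebraically closed fields. So $X_\lambda$ and
$X_\mu$ are stably birational over the algebraic closure of $k(\eps)$, and
hence over that of $k((\eps))$.

{\it The degeneration.} Let ${\mc Z}$ be the blow-up of $\PP^2_{k[[\eps]]}$
along $\{h=\eps=0\}$. Its special fibre consists of a plane $\Pi$ and a ruled
surface $R\to B$, meeting transversally along a copy of $B$. By (\ref{u_eq}),
the form $u$ vanishes to order $2$ along $R$. So it defines a section
$\tilde u$ of ${\mc L}^2$, where ${\mc L}={\mc O}(5)(-R)$.

The restrictions of $\tilde u$ to $\Pi$ and to $B$ are given by $v_1$. Its
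restriction to $R$ is $v_1q_1^2+v_2q_2^2$, where $(q_1:q_2)=(h:\eps)$ are the
fibre coordinates. By ${\mc G}_1$ and ${\mc G}_2$, all three restrictions have
smooth zero divisors.

Let ${\mc W}^\lambda\to{\mc Z}\times\PP^1$ be the flat conic bundle
$$
Y^2=\tilde uZ^2+f_\lambda(x)U^2.
$$
Here the fibre coordinates $Y$, $Z$, $U$ take values in ${\mc O}$,
${\mc L}^{-1}$ and ${\mc O}_{\PP^1}(-2)$. For $\Sigma\in\{\Pi,R,B\}$, denote by
$W^\lambda_\Sigma$ its restriction to $\Sigma\times\PP^1$. At a singular point
of $W^\lambda_\Sigma$ we would have
$$
Y=\tilde uZ=f_\lambda U=0,\qquad Z^2\,d(\tilde u|_\Sigma)=0,\qquad
U^2\,df_\lambda=0.
$$
These conditions force $Y=Z=U=0$, which is impossible. So each
$W^\lambda_\Sigma$ is smooth, and it is irreducible because it is connected.

The special fibre of ${\mc W}^\lambda$ is therefore the sum of the smooth
Cartier divisors $W^\lambda_\Pi$ and $W^\lambda_R$, with smooth intersection
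$W^\lambda_B$. It follows that ${\mc W}^\lambda$ is regular and satisfies the
assumptions of theorem \ref{vol_th}. Its generic fibre is stably birational to
$X_\lambda$, by the substitution in lemma \ref{field_lem}. The same applies to
$\mu$, and we get
$$
[W^\lambda_\Pi]+[W^\lambda_R]+[W^\mu_B]=[W^\mu_\Pi]+[W^\mu_R]+[W^\lambda_B].
$$
Thus $W^\lambda_B$ is stably birational to one of $W^\lambda_\Pi$,
$W^\lambda_R$ and $W^\mu_B$.

{\it The three cases.} The variety $W^\lambda_\Pi$ is a conic bundle over a
rational variety. Hence every rational map from $W^\lambda_\Pi\times\PP^m$ to
the genus one curve $B$ is constant. Since $W^\lambda_B$ dominates $B$, the
first case does not occur.

Put $K=k(B)$, $a_1=v_1/b_0^4$ and $a_2=v_2/b_0^{10}$, with the coordinate $b_0$
chosen generally. By ${\mc G}_2$, the function $a_1$ has a simple zero, and
$a_1,a_2$ are independent modulo squares in $K$. The generic fibres of
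$W^\lambda_B\to B$ and $W^\mu_B\to B$ are birational to $S_\lambda(a_1)$ and
$S_\mu(a_1)$. The generic fibre of $W^\lambda_R\to B$ is birational to the
threefold
\begin{equation}
\label{R_eq}
Y^2-a_1Z_1^2-a_2Z_2^2=p_\lambda(\tau),
\end{equation}
as one sees by putting $U=1$ and $Z_i=q_iZ$. This threefold is rational over
each of the fields $K(\sqrt{a_1})$ and $K(\sqrt{a_2})$. Indeed, there
$Y^2-a_iZ_i^2$ is a product of two independent linear forms, and we can solve
for one of them.

So all three fibrations over $B$ have rational general fibres, and this remains
true after multiplying by a projective space. A rational variety has no
non-constant rational map to $B$. Hence a stable birational equivalence in the
second or third case takes fibres to fibres and induces an automorphism of $B$.
It becomes a stable birational equivalence over $K$ once we apply the
corresponding $k$-automorphism $\iota$ of $K$ to the coefficients of the second
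variety.

In the second case, (\ref{R_eq}) shows that $S_\lambda(a_1)$ is stably rational
over both $K(\sqrt{\iota a_1})$ and $K(\sqrt{\iota a_2})$. These are distinct
quadratic extensions of $K$, so $a_1$ is a non-square in at least one of them.
This contradicts lemma \ref{br_lem}.

Only the third case remains. Then $S_\lambda(a_1)$ and $S_\mu(\iota a_1)$ are
stably birational over $K$, and proposition \ref{torelli_prop} gives
$\lambda\approx\mu$.
\end{proof}

\begin{proof}[Proof of part {\rm(iv)} of theorem \ref{main_th}]
Write $E_\lambda=\C/(\Z+\Z t)$ with $t$ in the upper half-plane. For
$m_2\in\Z$ and odd positive integers $m_1,m_3$, the curve with period
$(m_1t+m_2)/m_3$ is related to $E_\lambda$ by an isogeny of degree $m_1m_3$.
These periods are dense in the half-plane, which the modular lambda function
maps continuously onto $T(\C)$. By part (ii), the birational class of $\lambda$
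is dense.

Suppose that this class contains a number $\mu$ transcendental over
$\Q(\eps,\lambda)$. Apply automorphisms of $\C$ over $\Q(\eps,\lambda)$ to a
birational map $X_\lambda\dashrightarrow X_\mu$. We see that the class contains
every number transcendental over this field. In particular, it contains two
numbers $\mu_1,\mu_2$ that are algebraically independent over
$\Q(\eps,\lambda)$. Then $\eps$ is transcendental over $\Q(\mu_1,\mu_2)$, and
part (iii) gives $\mu_1\approx\mu_2$. This is impossible, because the
$j$-invariants of isogenous curves are algebraically dependent over $\Q$. So
the class lies in the algebraic closure of $\Q(\eps,\lambda)$, and is
countable.

Finally, an isomorphism $X_\lambda\cong X_\mu$ preserves the ample generator of
the class group. So it comes from an isomorphism of the graded coordinate
rings, which is given by polynomials of bounded degree. Hence the set of $\mu$
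with $X_\mu\cong X_\lambda$ is constructible. Being countable, it is finite.
The birational class is infinite, so it contains infinitely many isomorphism
classes.
\end{proof}

\section{Final remarks.}
\label{rem_sec}

The word ``odd'' cannot be dropped. Suppose that $\lambda$ is algebraic, that
$E_\lambda$ has no complex multiplication, and that $E_\mu$ is a quotient of
$E_\lambda$ by a subgroup of order $2$. Then every isogeny between the two
curves has even degree. By part (iii), $X_\lambda$ and $X_\mu$ are not even
stably birational.

The phenomenon is not caused by singularities. The conic bundles
$Y^2=uZ^2+f_\lambda U^2$ over $\PP^2\times\PP^1$ form a smooth projective
family of fourfolds over $T$. Their products with $\PP^N$ are birational to the
$X_\lambda$, so they have the same birational classes. These smooth models are
not Fano varieties.

The theorem has clear limits. We do not determine the birational classes
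exactly when $\eps$ is algebraic over $\Q(\lambda,\mu)$, although they remain
countable. We have no example with smooth Fano fibres, and the bound $n\ge17$
is not claimed to be sharp. Above all, the varieties $X_\lambda$ are ruled, so
they are far from birationally rigid. The construction therefore does not
decide whether birational solidity, that is, the absence of birational Mori
fibre spaces over bases of positive dimension, is Zariski open. Nor does it
decide whether rationality is a deformation invariant of smooth projective
threefolds.

\end{document}
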